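\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}

\title{Heavy quark drag and thermalization from a viscous phonon-heavy quark EFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interaction of a heavy quark with the collective modes of the quark-gluon plasma has recently been formulated as an effective field theory (EFT) of an ideal fluid. In that description the drag is obtained numerically, needs a quasi particle width as a regulator, and depends on a fitted Wilson coefficient.

In this work we include viscosity. The leading couplings are then fixed by conservation laws and Lorentz invariance in terms of the transport coefficients of an infinitely heavy quark, and nothing is fitted. We obtain three results in closed form, without expanding in the gauge coupling. The drag coefficient of a slow quark contains a term linear in its speed. At the speed of sound the drag force and its slope are continuous, while its second derivative jumps by a calculable amount. Finally, the leading finite mass correction to the diffusion coefficient and the thermalization time is negative and of relative order $\sqrt{T/M}$. It is therefore parametrically larger than the $T/M$ correction currently included in lattice determinations.
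\end{abstract}

\begin{keyword}
Heavy Quarks \sep Effective Field Theory \sep Thermalization \sep Hydrodynamic Fluctuations
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:Intro}

Charm and bottom quarks are produced early in a heavy ion collision and relax slowly, so their spectra record how the quark-gluon plasma (QGP) exchanges momentum with a probe. Kirchner, M\"uller, Roy and Sirimanna proposed to describe the soft part of this exchange by coupling the quark to the phonons of an ideal fluid \cite{Kirchner:2025xdb}. In Ref.~\cite{Kirchner:2026a} (see also \cite{Kirchner:2026b}) the resulting $2\to2$ scattering was used to calculate the drag and to solve a Boltzmann equation. The quark-phonon coupling $\tilde M'(1)\approx2.2$ was chosen there to reproduce the scaling $T^2v$ of the AdS/CFT drag force, and viscosity was left for future work.

For infinite quark mass $M$, the drag \cite{Herzog,Gubser,CST} and the full momentum transfer distribution \cite{RSW1} are known in planar, strongly coupled $\mathcal N=4$ super-Yang-Mills theory (SYM). The distribution is also known at leading order in weak coupling \cite{DuPlessis}. Neither limit contains the reaction of the quark's hydrodynamic wake on the quark. At finite mass, the momentum diffusion coefficient is taken to be $\kappa_E+\frac23\langle v^2\rangle\kappa_B$, where $\kappa_{E,B}$ are defined on a static Wilson line \cite{CLM,Bouttefeux}. This correction is of order $T/M$ and has been evaluated on the lattice \cite{Altenkort}. Memory effects have been studied with model kernels \cite{Prakash,Nair}.

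Here we couple the quark to a viscous, fluctuating fluid. The main ideas come from the theory of classical liquids: the frictional coupling of a point particle to a fluid \cite{Ahlrichs}, Oseen's correction to the Stokes drag \cite{Oseen,Brenner} and the long-time tail \cite{Alder,Ernst}. We recover the last two as limits. The mass dependence of tracer diffusion in liquids has been examined with approximate mode coupling theory \cite{Bagchi} and in simulations \cite{Balboa}. To our knowledge the Mach threshold formula (\ref{eq:MachK}) and the mass correction (\ref{eq:main}), which is our main result, are new.

We first construct the EFT and match its coefficients. We then set up the power counting and calculate the leading quark-fluid interaction, which we apply to the energy loss and afterwards to thermalization.

\section{Construction of the effective field theory}
\label{sec:Construction}

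We consider one heavy quark in an infinite plasma with temperature $T$, zero chemical potentials, entropy density $s$, enthalpy density $w=sT$, sound speed $c_s$, and shear and bulk viscosities $\eta$ and $\zeta$. We make the usual assumption of fluctuating hydrodynamics \cite{Kovtun}: the only slow variables of the medium are its conserved densities, and their effective action is local and has a gradient expansion. All relevant frequencies will be far below $T$, so the fluctuations are classical.

Small perturbations of the flow velocity and the temperature decompose into shear modes $\vec u_\perp$ and phonon amplitudes $a$,
\begin{equation}
\vec u=\int_k \vec u_{\perp,\vec k}\,e^{i\vec k\cdot\vec x}+\int_k\big(\hat k\,a_{\vec k}\,e^{i\vec k\cdot\vec x}+\text{c.c.}\big),\qquad
\delta T=c_sT\int_k\big(a_{\vec k}\,e^{i\vec k\cdot\vec x}+\text{c.c.}\big),
\label{eq:modes}
\end{equation}
where $\int_k=\int d^3k/(2\pi)^3$. On average they evolve as
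\begin{equation}
\vec u_{\perp,\vec k}\propto e^{-\nu k^2t},\qquad a_{\vec k}\propto e^{-ic_skt-\Gamma_sk^2t/2},\qquad
\nu=\frac{\eta}{w},\qquad \Gamma_s=\frac{\frac43\eta+\zeta}{w}.
\label{eq:evolution}
\end{equation}
The momentum density is $w\vec u$ and the perturbation of the energy density is $w\,\delta T/(c_s^2T)$. A quark of velocity $\vec v$ that deposits momentum $\vec Q$ and energy $\vec v\cdot\vec Q$ at the origin therefore creates the amplitudes
\begin{equation}
u_{\perp,i}=\frac{P_{ij}Q_j}{w},\qquad a=\frac{(\hat k+c_s\vec v)\cdot\vec Q}{2w},\qquad P_{ij}=\delta_{ij}-\hat k_i\hat k_j .
\label{eq:kick}
\end{equation}
This is the leading source of the wake \cite{Chesler}. The equilibrium variances of $\vec u$ and $\delta T$ per mode are $T\delta_{ij}/w$ and $c_s^2T^3/w$, which gives
\begin{equation}
\langle u_{\perp,i}u_{\perp,j}^*\rangle=\frac{T}{w}P_{ij},\qquad \langle aa^*\rangle=\frac{T}{2w}.
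\label{eq:variance}
\end{equation}
Eqs.~(\ref{eq:evolution})--(\ref{eq:variance}) determine all propagators that we need.

Next we turn to the quark. Let $\vec Q$ be the momentum which a quark of fixed velocity gives to a uniform medium during a long time $t$, and define
\begin{equation}
\big\langle e^{\vec\chi\cdot\vec Q}\big\rangle\simeq e^{\,tK(\vec\chi;\,\vec v,T,\vec u)} .
\end{equation}
We treat $K$ as a power series in $\vec\chi$. Its first derivative at $\vec\chi=0$ is the drag force $\mathcal F$, and its second derivatives are the momentum diffusion coefficients $\kappa_L$ and $\kappa_T$. The equilibration condition of Ref.~\cite{RSW2}, boosted to a moving medium, reads
\begin{equation}
K(\vec\chi)=K(\vec\chi\,'),\qquad \vec\chi\,'=-\vec\chi-\frac{\vec v-\vec u}{T\sqrt{1-u^2}} .
\label{eq:KMS}
\end{equation}
Together with isotropy and $K(0)=0$, it fixes the terms quadratic in $\vec\chi$, $\vec v$ and $\vec u$,
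\begin{equation}
K=\gamma\,\vec\chi\cdot(\vec v-\vec u+T\vec\chi),\qquad \gamma=\frac{\kappa}{2T},
\label{eq:Kslow}
\end{equation}
where $\kappa=\kappa_E$ is the momentum diffusion coefficient of a static quark.

We impose the equations of motion with Lagrange multipliers \cite{MSR}, using $\vec\chi(t)$ for the quark momentum and $\tilde g_i$, $\tilde\epsilon$ for the momentum and energy of the fluid. Whatever the quark loses, the fluid gains, so $Q_i$ appears multiplied by $\chi_i+\tilde g_i+v_i\tilde\epsilon$. Averaging over the short distance physics gives the weight $e^S$ with
\begin{equation}
S=S_{\text{fluid}}+\int dt\,\Big[\vec\chi\cdot\dot{\vec p}+K\big(\chi_i+\tilde g_i+v_i\tilde\epsilon;\ \vec v,\,T+\delta T,\,\vec u\big)+\text{derivative terms}\Big],
\label{eq:action}
\end{equation}
where the fields are evaluated on the worldline. Uniform $\delta T$ and $\vec u$ just describe another equilibrium state, which is why all vertices without gradients are derivatives of the single function $K$. Loop contributions that are smooth in $\vec v$ cannot be separated from $K$, and we absorb them into it. The remaining contributions turn out to be of higher order than the vertices we need. These vertices may therefore be evaluated with the physical $K$, at any gauge coupling.

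The coupling $M(X)\bar\psi\psi$ of Refs.~\cite{Kirchner:2025xdb,Kirchner:2026a} exerts the force $-\nabla M$ and is one of the derivative terms in Eq.~(\ref{eq:action}). It can also be matched without a fit. At zero chemical potential $\sqrt X$ is proportional to $s$ \cite{Dubovsky}. If $M(X)$ denotes the full rest energy of the quark, it is the energy needed to add the quark at fixed entropy and volume. For a small increment this equals the free energy needed at fixed temperature and volume. Hence $M(X)=\text{const}+F_Q(T)$, where $F_Q$ is the free energy defined by the Polyakov loop. Since $d\ln T/d\ln X=c_s^2/2$,
\begin{equation}
\tilde M'(1)=\frac{M'(1)}{\Lambda_h}=-\frac{c_s^2\,T S_Q}{2\Lambda_h},\qquad S_Q=-\frac{dF_Q}{dT}.
\label{eq:Mprime}
\end{equation}
The static quark entropy $S_Q$ has been computed in lattice QCD \cite{Bazavov}. In SYM with large 't~Hooft coupling $\lambda$ it is $\sqrt\lambda/2$ \cite{Herzog}. With the scale $\Lambda_h=5T$ of Ref.~\cite{Kirchner:2026a} this gives $\tilde M'(1)=-\sqrt\lambda/60$, or $-0.07$ for $\lambda=6\pi$. The fitted magnitude $2.2$ would require $S_Q=66$.

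\section{Quark-Fluid Interactions}
\label{sec:Interactions}

Non-analytic behavior arises when the quark keeps pace with a long-lived mode. This happens near $v=0$ for shear modes and near $v=c_s$ for phonons. We count powers in these two regions, in units of $T$.

For a slow quark let $\varepsilon$ denote $v$ or, at finite mass, $\sqrt{T/M}$. Balancing $\nu k^2$ against $\vec k\cdot\vec v$ gives $k\sim\varepsilon$ and $\omega\sim\varepsilon^2$, and Eq.~(\ref{eq:Kslow}) gives $\chi\sim\varepsilon$. The fields scale as $u\sim\tilde g\sim k^{3/2}$, so replacing $v$ or $\chi$ by a shear field costs $\varepsilon^{1/2}$. The exchange of one shear mode is thus of relative order $\varepsilon$. A cubic fluid vertex costs $uk/(\nu k^2)\sim\varepsilon^{1/2}$ and tadpoles vanish by isotropy, so the other shear diagrams start at $\varepsilon^2$, up to logarithms. A scalar, such as $\delta T$ or a charge density, either multiplies Eq.~(\ref{eq:Kslow}) or comes with $\vec\chi\cdot\nabla$, and costs $\varepsilon^{3/2}$ per vertex. Phonons of frequency $\varepsilon^2$ are on shell only for $k\sim\varepsilon^2$, where their phase space is of order $\varepsilon^4$.

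Near the speed of sound let $\delta=v-c_s$, with $\vec v$ along $z$. Balancing $c_sk-\vec k\cdot\vec v$ against $\Gamma_sk^2$ gives $k_z\sim|\delta|$ and $k_\perp\sim|\delta|^{3/2}$. The thermal amplitude $(k_zk_\perp^2)^{1/2}$ and the amplitude $k_zk_\perp^2/k^2$ induced by the quark are both of order $\delta^2$. Nonlinear steepening ($ak$) and dispersion ($k^3$) are then smaller than the damping by one power of $\delta$. Each gradient at a vertex also costs $\delta$, and each additional field costs $\delta^2$.

The largest correction in both regions comes from pairs of modes with wave number $\sim k^{1/2}$. They add a term of order $k^{5/2}$ to the dispersion relations in Eq.~(\ref{eq:evolution}) \cite{Dorfman}. The leading singularities are therefore given by the exchange of a single mode, with relative errors $\varepsilon^{1/2}$ and $|\delta|^{1/2}$. The coupling (\ref{eq:Mprime}) does not enter at this order.

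To calculate the exchange we expand Eq.~(\ref{eq:action}) to first order in the fields and contract two vertices at times $t_1>t_2$. By Eq.~(\ref{eq:modes}), the later vertex is $\partial_{u_i}K$ for a shear mode and $\partial_aK$ for a phonon, where
\begin{equation}
\partial_a=\hat k\cdot\partial_{\vec u}+c_sT\partial_T .
\end{equation}
The earlier vertex either creates the mode, Eq.~(\ref{eq:kick}), or probes a thermal fluctuation, Eq.~(\ref{eq:variance}). Integrating over $t_1-t_2$ at constant $\vec v$, we find
\begin{align}
\delta K={}&\frac1w\int_k\frac{\nu k^2\,P_{ij}}{\nu^2k^4+(\vec k\cdot\vec v)^2}\;\partial_{u_i}K\,\Big[\partial_{\chi_j}K+T\partial_{u_j}K\Big]\nonumber\\
&+\frac1{2w}\int_k\frac{\Gamma_sk^2}{(c_sk-\vec k\cdot\vec v)^2+\Gamma_s^2k^4/4}\;\partial_aK\,\Big[(\hat k+c_s\vec v)\cdot\partial_{\vec\chi}K+T\partial_aK\Big].
\label{eq:exchange}
\end{align}
At $\vec u=0$ we have $\partial_{u_j}\chi_i'=\delta_{ij}/T$ and $\partial_a\vec\chi\,'=(\hat k+c_s\vec v)/T$. Differentiating Eq.~(\ref{eq:KMS}) then shows that the two square brackets equal $T(\partial_{u_j}K)(\vec\chi\,')$ and $T(\partial_aK)(\vec\chi\,')$. Thus $\delta K$ is symmetric under $\vec\chi\leftrightarrow\vec\chi\,'$ and preserves the equilibration condition.

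Viscosity regulates the Mach resonance in Eq.~(\ref{eq:exchange}), so no quark width is needed. At $v=0$ the first integral is proportional to the cutoff, which shows that $\kappa$ is an input of the EFT and cannot be predicted by it. Moreover, $1/w\propto1/N_c^2$ for $N_c$ colors, so the planar AdS/CFT drag belongs to this input and the exchange of fluid modes is a correction to it.

\section{Quark energy loss}
\label{sec:EnergyLoss}

In this section we take $M\to\infty$ at fixed velocity and write $v=|\vec v|$, $x=\hat k\cdot\hat v$. We start with a slow quark. By Eq.~(\ref{eq:Kslow}) the vertices in the first line of Eq.~(\ref{eq:exchange}) give $-\gamma^2\chi_i(v_j+T\chi_j)$. The integral at $v=0$ is already contained in $\gamma$, and the remainder is
\begin{equation}
\int_kP_{ij}\left[\frac{\nu k^2}{\nu^2k^4+(\vec k\cdot\vec v)^2}-\frac1{\nu k^2}\right]
=-\frac{1}{4\pi^2\nu}\int_{-1}^1dx\,\bar P_{ij}\int_0^\infty\frac{v^2x^2\,dk}{\nu^2k^2+v^2x^2}
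=-\frac{v}{8\pi\nu^2}\int_{-1}^1dx\,|x|\,\bar P_{ij}.
\end{equation}
The azimuthal average $\bar P_{ij}$ equals $1-x^2$ along $\vec v$ and $(1+x^2)/2$ across it, so the last integral is $1/2$ and $3/4$, respectively. The drag coefficient $A=\mathcal F/p$ and the momentum diffusion coefficients are
\begin{equation}
A=A_0\,(1+\alpha v),\qquad \kappa_L=\kappa\,(1+\alpha v),\qquad \kappa_T=\kappa\,\big(1+\tfrac32\alpha v\big),\qquad
\alpha=\frac{\gamma}{16\pi\eta\nu}=\frac{\kappa s}{32\pi\eta^2},
\label{eq:slow}
\end{equation}
with $A_0=\gamma/M$ and relative corrections of order $v^{3/2}$. As a check, inserting the Stokes friction $\gamma=6\pi\eta R$ of a sphere gives Oseen's factor $1+3Rv/(8\nu)$ \cite{Oseen}.

We now turn to the phonon term. With $\Delta=c_s-vx$ and a cutoff $\Lambda$, its radial integral is
\begin{equation}
\int_0^\Lambda\frac{\Gamma_sk^2\,dk}{\Delta^2+\Gamma_s^2k^2/4}
=\frac{4\Lambda}{\Gamma_s}+\frac{8\Delta}{\Gamma_s^2}\arctan\frac{2\Delta}{\Gamma_s\Lambda}-\frac{4\pi|\Delta|}{\Gamma_s^2}.
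\end{equation}
Only the last term is non-analytic, and it is independent of $\Lambda$. In $|\Delta|=\Delta+2(vx-c_s)\,\theta(vx-c_s)$ the second piece is present only for a supersonic quark. The azimuthal average of the vertices is a polynomial $G(x)$, and
\begin{equation}
\int_{c_s/v}^1dx\;2(vx-c_s)\,G(x)=\frac{\delta^2}{c_s}\,G(1)+\mathcal O(\delta^3).
\end{equation}
Including the measure $1/(4\pi^2)$ and the prefactor $1/(2w)$, we obtain the threshold behavior of all cumulants of the momentum transfer,
\begin{equation}
K=K_{\text{smooth}}-\frac{T\,\delta^2\,\theta(\delta)}{2\pi w c_s\Gamma_s^2}\,(\partial_aK)(\vec\chi)\;(\partial_aK)(-\vec\chi-\vec v/T)+\mathcal O(|\delta|^{5/2}),
\label{eq:MachK}
\end{equation}
where the vertices are evaluated at $\hat k=\hat v$ and $v=c_s$.

The drag is the term linear in $\chi_z$. A force parallel to the velocity is invariant under boosts along it, and the velocity relative to the fluid is $v-(1-v^2)u_z+\mathcal O(u_z^2)$. Therefore $\partial_a\mathcal F=c_sT\partial_T\mathcal F-(1-c_s^2)\partial_v\mathcal F$. The second square bracket of Eq.~(\ref{eq:exchange}) equals $(1+c_s^2)\mathcal F$ at $\vec\chi=0$, and so
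\begin{equation}
\mathcal F=\mathcal F_{\text{smooth}}+\frac{1+c_s^2}{2\pi wc_s\Gamma_s^2}\;\mathcal F\,\Big[(1-c_s^2)\,\partial_v\mathcal F-c_sT\,\partial_T\mathcal F\Big]_{v=c_s}\,\delta^2\,\theta(\delta)+\mathcal O(|\delta|^{5/2}).
\label{eq:MachF}
\end{equation}
The opening of the Mach cone leaves the drag and its slope continuous. It produces a jump in the second derivative, which is fixed by the drag itself.

For strongly coupled SYM we insert $\mathcal F=\frac\pi2\sqrt\lambda\,T^2v/\sqrt{1-v^2}$ \cite{Herzog,Gubser}, together with $s=\frac{\pi^2}{2}N_c^2T^3$, $\eta=s/4\pi$ \cite{PSS}, $\zeta=0$ and $c_s^2=1/3$. Then $\Gamma_s=1/(3\pi T)$. At $v=c_s$ the square bracket in Eq.~(\ref{eq:MachF}) is $\mathcal F/(3c_s)$, and $\mathcal F^2/w=\lambda/(4N_c^2)$. At leading order in $1/N_c$ and $1/\lambda$ this gives
\begin{equation}
\mathcal F\big|_{v\ll1}=\frac\pi2\sqrt\lambda\,T^2v\left(1+\frac{\sqrt\lambda}{N_c^2}\,v\right),\qquad
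\big(\mathcal F-\mathcal F_{\text{smooth}}\big)\big|_{v\approx c_s}=\frac{3\pi}{2}\frac{\lambda}{N_c^2}\,T^2\,\delta^2\,\theta(\delta).
\label{eq:SYM}
\end{equation}
These are predictions for the non-analytic part of the gravitational self-force on the trailing string.

At finite mass the threshold is resolved only if the velocity changes by less than $|\delta|$ during the time $\Gamma_s/\delta^2$. This requires $|\delta|^3\gg\mathcal F\Gamma_s/M$, so for charm and bottom the threshold is strongly smeared. The shear contribution survives at finite mass, as we show next.

\section{Quark thermalization}
\label{sec:Thermalization}

For a thermal quark the lifetime $\nu/v^2$ of the exchanged shear mode and the relaxation time $1/A_0$ are both proportional to $M$. We must therefore keep the fluctuating trajectory $\vec X(t)$. The shear exchange adds to the action
\begin{equation}
\delta S=-\frac{\gamma^2}{w}\int_{t_1>t_2}dt_1\,dt_2\int_kP_{ij}\,e^{-\nu k^2(t_1-t_2)+i\vec k\cdot[\vec X(t_1)-\vec X(t_2)]}\,\chi_i(t_1)\,\big[v_j+T\chi_j\big](t_2).
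\end{equation}
On the momentum distribution $f(t,\vec p)$ the multiplier $\vec\chi$ acts as $\partial_{\vec p}$, and $\vec v=\vec p/M$. Eq.~(\ref{eq:Kslow}) becomes the Fokker-Planck operator $L_0=\gamma\,\partial_{\vec p}\cdot(\vec v+T\partial_{\vec p})$, and the phase adds $i\vec k\cdot\vec v$ to it between the two vertices. To first order in $\delta S$, and hence through relative order $\sqrt{T/M}$, the kinetic equation is
\begin{equation}
\partial_tf(t)=L_0f(t)-\frac{\gamma^2}{w}\;\text{f.p.}\!\int_0^tdt'\int_kP_{ij}\,e^{-\nu k^2t'}\,\partial_{p_i}\,e^{t'(L_0+i\vec k\cdot\vec v)}\,\big(v_j+T\partial_{p_j}\big)f(t-t').
\label{eq:kinetic}
\end{equation}
The only non-integrable term at small $t'$ is proportional to $t'^{-3/2}L_0f(t)$. Its divergence renormalizes $\gamma$ and is removed by taking the finite part (f.p.). Since $\text{f.p.}\int_0^\infty dt'\,t'^{-3/2}=0$, the coefficient $\gamma=\kappa/2T$ remains the physical friction of a static quark.

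Eq.~(\ref{eq:kinetic}) takes the place of the Boltzmann equation of Ref.~\cite{Kirchner:2026a}. The Maxwell distribution $f_{\text{eq}}$ is stationary because $(\vec v+T\partial_{\vec p})f_{\text{eq}}=0$.

The approach to equilibrium is measured by $C(t)=\frac13\langle\vec v(t)\cdot\vec v(0)\rangle$. Its time integral is the spatial diffusion coefficient $D_s$, and the thermalization time is $\int_0^\infty dt\,C(t)/C(0)=MD_s/T$. We obtain $C$ by evolving $v_lf_{\text{eq}}$ and projecting on $v_l$. These are right and left eigenfunctions of $L_0$ with eigenvalue $-A_0$, so only the diagonal element of the memory term is needed at first order. We use $(v_j+T\partial_{p_j})\,v_lf_{\text{eq}}=(T/M)\,\delta_{jl}f_{\text{eq}}$ and the Gaussian displacement of the unperturbed Langevin process,
\begin{equation}
\int d^3p\;e^{t(L_0+i\vec k\cdot\vec v)}f_{\text{eq}}=\big\langle e^{i\vec k\cdot[\vec X(t)-\vec X(0)]}\big\rangle=e^{-k^2D_0[t-(1-e^{-A_0t})/A_0]},\qquad D_0=\frac T\gamma=\frac{2T^2}{\kappa}.
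\end{equation}
The angular average of $P_{ij}$ is $\frac23\delta_{ij}$, and the $k$ integral is Gaussian. The Laplace transform of $C$ is therefore
\begin{equation}
\tilde C(z)=\frac{T/M}{z+A_0}+\frac{2T}{3w}\frac{A_0^2}{(z+A_0)^2}\;\text{f.p.}\!\int_0^\infty\frac{e^{-zt}\,dt}{[4\pi\sigma(t)]^{3/2}},\qquad
\sigma(t)=(\nu+D_0)\,t-\frac{D_0}{A_0}\big(1-e^{-A_0t}\big).
\label{eq:Cz}
\end{equation}
At late times this gives $C(t)\to\frac{2T}{3w}[4\pi(\nu+D_0)t]^{-3/2}$. This is the known long-time tail \cite{Ernst} with $w$ in place of the mass density, and provides a second check. The final stage of thermalization is thus a power law.

We now evaluate $D_s=\tilde C(0)$. With $\tau=A_0t$, $\varphi(\tau)=(1-e^{-\tau})/\tau$ and $\rho=D_0/(D_0+\nu)$ we have $\sigma=(\nu+D_0)(1-\rho\varphi)\,t$, so that
\begin{equation}
D_s-D_0=-\frac{2T}{3w}\frac{\sqrt{A_0}}{[4\pi(\nu+D_0)]^{3/2}}\,J,\qquad
J=\int_0^\infty\frac{d\tau}{\tau^{3/2}}\Big[(1-\rho)^{-3/2}-(1-\rho\varphi)^{-3/2}\Big].
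\label{eq:J}
\end{equation}
The binomial series of the bracket consists of positive terms proportional to $\rho^n(1-\varphi^n)$ and can be integrated term by term. Let $Y_n$ be the sum of $n$ independent variables, each uniform on $[0,1]$. Then $\varphi^n=\langle e^{-\tau Y_n}\rangle$. Using $\int_0^\infty d\tau\,\tau^{-3/2}(1-e^{-\tau Y})=2\sqrt{\pi Y}$, we find
\begin{equation}
J=2\sqrt\pi\sum_{n\geq1}c_n\rho^n,\qquad
c_n=\frac{\Gamma(n+\frac32)}{\Gamma(\frac32)\,n!}\,\big\langle\sqrt{Y_n}\,\big\rangle=\frac1{n!}\sum_{j=0}^n(-1)^{n-j}\binom nj\,j^{\,n+1/2}.
\label{eq:cn}
\end{equation}
The last equality holds because the $n$-th forward difference of $y^{n+1/2}$ at $y=0$ is the average of its $n$-th derivative at $y=Y_n$. Inserting this into Eq.~(\ref{eq:J}) and using $A_0D_0=T/M$ and $1-\rho=\nu/(\nu+D_0)$, we arrive at
\begin{equation}
\boxed{\;D_s=\frac{2T^2}{\kappa}-\frac{sT^2}{6\pi\eta^2}\,h(\rho)\,\sqrt{\frac{\rho\,T}{M}}+\mathcal O\big(M^{-3/4}\big),\qquad \rho=\left(1+\frac{\eta}{s}\frac{\kappa}{2T^3}\right)^{-1}\;}
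\label{eq:main}
\end{equation}
with
\begin{equation}
h(\rho)=(1-\rho)^2\sum_{n\geq1}c_n\rho^{n-1}=1-(3-2\sqrt2)\,\rho+\mathcal O(\rho^2).
\end{equation}
The relative correction to $D_s$ and to the thermalization time is $-\frac83\alpha\,h(\rho)\sqrt{\rho T/M}$.

The function $h$ is nearly constant. Log-convexity of the Gamma function gives $\sqrt{n+1/2}\leq\Gamma(n+\frac32)/n!\leq\sqrt{n+1}$. The inequalities of H\"older and Jensen give $\langle Y_n\rangle^{3/2}\langle Y_n^2\rangle^{-1/2}\leq\langle\sqrt{Y_n}\rangle\leq\langle Y_n\rangle^{1/2}$, where $\langle Y_n\rangle=n/2$ and $\langle Y_n^2\rangle=n(n+\frac13)/4$. Together they imply
\begin{equation}
\sqrt{\frac2\pi}\,\sqrt{\frac{n+1/2}{n+1/3}}\;\leq\;\frac{c_n}{n}\;\leq\;\sqrt{\frac2\pi}\,\sqrt{1+\frac1n}.
\end{equation}
The right-hand side is below one for $n\geq2$, and $c_1=1$. Now $h$ is the average of $c_n/n$ with the normalized weights $n(1-\rho)^2\rho^{n-1}$. Hence
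\begin{equation}
\sqrt{2/\pi}\;\leq\;h(\rho)\;\leq\;1,
\end{equation}
and the two bounds are approached for $\rho\to1$ and $\rho\to0$. In particular, the correction in Eq.~(\ref{eq:main}) is strictly negative for all finite, positive $\kappa$, $\eta$ and $s$.

A third check is the limit $\rho\to1$, in which the quark leaves its wake behind before its velocity changes. The correction must then follow from the thermal average of Eq.~(\ref{eq:slow}). Indeed $\alpha\langle v^3\rangle/\langle v^2\rangle=\frac83\alpha\sqrt{2/\pi}\sqrt{T/M}$, in agreement with $h(1)=\sqrt{2/\pi}$.

Eq.~(\ref{eq:Cz}) also shows why the effect does not appear in an expansion in integer powers of $1/M$. At fixed $t$ one has $\sigma=\nu t+Tt^2/(2M)+\dots$, and the second term produces a relative correction proportional to $(T/M)\,z^{-1/2}$. This diverges at low frequency and is cut off at $z\sim A_0\propto1/M$. It originates in the displacement of the worldline and is not contained in the static correlators that define $\kappa_E$ and $\kappa_B$.

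In strongly coupled SYM we have $\rho\simeq8/\sqrt\lambda$, and the relative correction becomes $-\frac{16\sqrt2}{3}\lambda^{1/4}N_c^{-2}\sqrt{T/M}$. For QCD we take the illustrative values $T=220$~MeV, $s=12\,T^3$, $\kappa=8\,T^3$ and $\eta/s=0.16$. They give $\alpha\approx0.26$, $\rho\approx0.61$ and $h\approx0.89$. The new term then lowers $D_s$ by about $10\%$ for $M=4.8$~GeV and by about $18\%$ for $M=1.5$~GeV. The typical wave numbers $\sqrt{A_0/\nu}$ are $1.1\,T$ and $1.9\,T$, below $\Lambda_h\approx5T$. For comparison, the chromomagnetic term $2(T/M)\kappa_B/\kappa$ is $9\%$ for bottom if $\kappa_B=\kappa$. At physical masses the new term is thus comparable to the $T/M$ corrections and has to be included alongside them. The value for charm is only indicative.

\section{Conclusion}
\label{sec:Conclusion}

We have extended the phonon-heavy quark EFT to a viscous medium. The Wilson coefficient that was fitted in Ref.~\cite{Kirchner:2026a} is given by the static quark entropy, and it is subleading to a frictional coupling that is fixed by conservation laws. The EFT does not predict $\kappa$. It does predict the non-analytic dependence on the velocity and the mass, without a cutoff or an adjustable parameter. We have calculated the leading terms of this dependence near rest and at the Mach threshold, and derived a kinetic equation which keeps the thermal distribution stationary. Its solution shows that the heavy mass expansion of the diffusion coefficient starts at order $\sqrt{T/M}$.

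These results rest on the standard assumptions of fluctuating hydrodynamics, and the orders of the remainders follow from power counting. Natural next steps are the calculation of the $M^{-3/4}$ term, the extension to an expanding medium, and a test of Eq.~(\ref{eq:SYM}) in the gravity dual.

\begin{thebibliography}{99}

\bibitem{Kirchner:2025xdb} A.~Kirchner, B.~M\"uller, J.~Roy and C.~Sirimanna, JHEP \textbf{08} (2026) 172 [arXiv:2510.13942].
\bibitem{Kirchner:2026a} A.~Kirchner, B.~Mueller, J.~Roy and S.~Waeber, arXiv:2611.01309.
\bibitem{Kirchner:2026b} A.~Kirchner, N.~Koliadko, B.~Mueller and J.~Roy, arXiv:2611.33709.
\bibitem{Herzog} C.~P.~Herzog, A.~Karch, P.~Kovtun, C.~Kozcaz and L.~G.~Yaffe, JHEP \textbf{07} (2006) 013 [arXiv:hep-th/0605158].
\bibitem{Gubser} S.~S.~Gubser, Phys. Rev. D \textbf{74} (2006) 126005.
\bibitem{CST} J.~Casalderrey-Solana and D.~Teaney, Phys. Rev. D \textbf{74} (2006) 085012 [arXiv:hep-ph/0605199].
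\bibitem{RSW1} K.~Rajagopal, B.~Scheihing-Hitschfeld and U.~A.~Wiedemann, arXiv:2501.06289.
\bibitem{DuPlessis} J.~F.~Du~Plessis and B.~Scheihing-Hitschfeld, arXiv:2604.21895; arXiv:2610.03863.
\bibitem{CLM} S.~Caron-Huot, M.~Laine and G.~D.~Moore, JHEP \textbf{04} (2009) 053 [arXiv:0901.1195].
\bibitem{Bouttefeux} A.~Bouttefeux and M.~Laine, JHEP \textbf{12} (2020) 150 [arXiv:2010.07316].
\bibitem{Altenkort} L.~Altenkort \textit{et al.} [HotQCD], Phys. Rev. Lett. \textbf{132} (2024) 051902 [arXiv:2311.01525].
\bibitem{Prakash} J.~Prakash, L.~H.~Li, Y.~S.~Zhao and Y.~Sun, arXiv:2604.07982.
\bibitem{Nair} M.~Nair, J.~Torres-Rincon and S.~K.~Das, arXiv:2607.22403.
\bibitem{Ahlrichs} P.~Ahlrichs and B.~D\"unweg, J. Chem. Phys. \textbf{111} (1999) 8225.
\bibitem{Oseen} C.~W.~Oseen, Ark. Mat. Astron. Fys. \textbf{6} (1910) No.~29.
\bibitem{Brenner} H.~Brenner, J. Fluid Mech. \textbf{11} (1961) 604.
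\bibitem{Alder} B.~J.~Alder and T.~E.~Wainwright, Phys. Rev. A \textbf{1} (1970) 18.
\bibitem{Ernst} M.~H.~Ernst, E.~H.~Hauge and J.~M.~J.~van Leeuwen, Phys. Rev. Lett. \textbf{25} (1970) 1254.
\bibitem{Bagchi} S.~Bhattacharyya and B.~Bagchi, Phys. Rev. E \textbf{61} (2000) 3850.
\bibitem{Balboa} F.~Balboa Usabiaga, X.~Xie, R.~Delgado-Buscalioni and A.~Donev, J. Chem. Phys. \textbf{139} (2013) 214113 [arXiv:1309.7361].
\bibitem{Kovtun} P.~Kovtun, J. Phys. A \textbf{45} (2012) 473001.
\bibitem{Chesler} P.~M.~Chesler and L.~G.~Yaffe, Phys. Rev. D \textbf{78} (2008) 045013 [arXiv:0712.0050].
\bibitem{RSW2} K.~Rajagopal, B.~Scheihing-Hitschfeld and U.~A.~Wiedemann, arXiv:2504.21139; arXiv:2608.19313.
\bibitem{MSR} P.~C.~Martin, E.~D.~Siggia and H.~A.~Rose, Phys. Rev. A \textbf{8} (1973) 423.
\bibitem{Dubovsky} S.~Dubovsky, L.~Hui, A.~Nicolis and D.~T.~Son, Phys. Rev. D \textbf{85} (2012) 085029 [arXiv:1107.0731].
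\bibitem{Bazavov} A.~Bazavov \textit{et al.}, Phys. Rev. D \textbf{93} (2016) 114502 [arXiv:1603.06637].
\bibitem{Dorfman} M.~H.~Ernst and J.~R.~Dorfman, J. Stat. Phys. \textbf{12} (1975) 311.
\bibitem{PSS} G.~Policastro, D.~T.~Son and A.~O.~Starinets, Phys. Rev. Lett. \textbf{87} (2001) 081601.

\end{thebibliography}

\end{document}
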